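\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\tp}{{\intercal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\barf}{\bar f}
\newcommand{\haf}{\hat f}
\newcommand{\clA}{\mathcal{A}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\clR}{\mathcal{R}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\trace}{trace}
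\DeclareMathOperator{\Real}{Real}

\title{Sharp Mean-Square Error Bounds\\
for Stochastic Approximation with Unbounded Markovian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Devraj, Bu\v{s}i\'c and Meyn identified the mean-square error of linear stochastic approximation with step-size $1/n$ and additive, geometrically ergodic Markovian noise. We extend their theorem to nonlinear recursions with unbounded multiplicative noise, with no projection and no stronger form of ergodicity. The extension holds below an explicit threshold, determined by the drift rate of the chain and the growth of the noise. Examples show that it fails at the threshold and above it. When the linearization has a slow eigenvalue we obtain the exact order of the error in the corresponding direction, which answers a question left open by those authors. For linear recursions, and for smooth nonlinear recursions with light-tailed noise, the bias and covariance are expanded to all orders. This identifies the best exponent in the remainder of the $1/n$ approximation.
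\end{abstract}

\section{Introduction}

Let $\Phi=\{\Phi_n\}$ be a Markov chain with transition kernel $P$ and invariant distribution $\pi$. Stochastic approximation (SA) estimates a root $\theta^*\in\R^d$ of $\barf(\theta)=\int f(\theta,z)\,\pi(dz)$ by the recursion
\begin{equation}
\theta_{n+1}=\theta_n+\alpha_{n+1}f(\theta_n,\Phi_{n+1}),\qquad \alpha_n=1/n .
\label{e:SA}
\end{equation}
A constant scalar or matrix gain can be absorbed in $f$. Write $\tth_n=\theta_n-\theta^*$ and $A=\partial\barf(\theta^*)$, and let $-\varrho_0$ be the largest real part of an eigenvalue of $A$. As in \cite{CDBM}, $\Cov(\theta_n)$ stands for $\E[\tth_n\tth_n^\tp]$.

When $\varrho_0>\frac12$, the covariance in the Central Limit Theorem for $\sqrt n\,\tth_n$ is the solution $\Sigma_\theta$ of
\begin{equation}
[\tfrac12I+A]\Sigma_\theta+\Sigma_\theta[\tfrac12I+A]^\tp+\Sigma_\Delta=0,
\label{e:lyap}
\end{equation}
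where $\Sigma_\Delta$ is the asymptotic covariance of $\Delta_n=f(\theta^*,\Phi_n)$. Chen, Devraj, Bu\v{s}i\'c and Meyn \cite[Thm.~2.4]{CDBM} considered a $V$-uniformly ergodic chain and \emph{additive} noise, meaning $f(\theta,z)=A(\theta-\theta^*)+f(\theta^*,z)$. They proved that, for some $\delta>0$,
\begin{equation}
\Cov(\theta_n)=n^{-1}\Sigma_\theta+O(n^{-1-\delta})\qquad\text{if }\varrho_0>\tfrac12 .
\label{e:goal}
\end{equation}
They also showed that the rate drops to $n^{-2\varrho_0+o(1)}$ if $\varrho_0<\frac12$ and the noise is nondegenerate, and they found a term of order $n^{-2}$ when $\varrho_0>1$. They anticipated an extension to nonlinear recursions, and left open the lower bound in the slow regime when the noise is multiplicative.

The obstacle to such extensions is that a rare excursion of $\Phi$ at the start of the run can multiply the error by an exponentially large factor. The purpose of this paper is to determine exactly when this matters. Suppose that $PV\le e^{-c}V+b$, that the Lipschitz constant of $f(\,\cdot\,,z)$ grows at most like $\kappa\log V(z)$, and that $f(\theta^*,z)$ grows at most like $V(z)^\eta$. The answer depends on the single number
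\begin{equation}
\beta=\eta+h(\kappa,c),\qquad h(\kappa,c)=\frac{\kappa\log(\kappa c)}{\kappa c-1}.
\label{e:beta}
\end{equation}
Here $h$ is extended by continuity: $h=\kappa$ if $\kappa c=1$, and $h=0$ if $\kappa=0$ or $c=\infty$. For finite $c$, the bound \eqref{e:goal} holds for all linear recursions with these parameters if and only if $\beta<\frac12$. For nonlinear recursions the condition is $\beta<\min(\frac12,\varrho_\infty)$, where $\varrho_\infty$ is the global exponential rate of the mean flow $\frac{d}{dt}\vartheta=\barf(\vartheta)$. Two families of examples indicate the scope of this condition.

\subsection{The M/M/1 Queue}
\label{s:MM1}

Let $\Phi$ be the uniformized M/M/1 queue with arrival probability $a<\frac12$. Borkar et al.\ \cite{BCDKM} gave a scalar linear recursion driven by this chain, with a coefficient that grows linearly in the queue length, for which $\theta_n$ converges almost surely while $\E[\tth_n^2]\to\infty$ under heavy load.

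For this chain one can take $V(z)=((1-a)/a)^{z/2}$ and $e^{-c}=2\sqrt{a(1-a)}$. Suppose that $f(\theta^*,z)$ grows polynomially. If the Lipschitz constant is $o(z)$, then $\beta=0$ at every load. If it is $gz+O(1)$, then $\kappa=2g/\log((1-a)/a)$, and $\beta<\frac12$ once either $g$ or $a$ is small enough. So the divergence in \cite{BCDKM} cannot occur with sublinear growth, or with linear growth under light load.

\subsection{Reinforcement Learning}

In TD($0$) learning, $f$ is affine in $\theta$ and its slope is quadratic in the features. Suppose that the state follows a stable linear model with nondegenerate Gaussian noise, the features grow at most linearly, and the cost grows at most polynomially. The exponential of a suitable positive definite quadratic satisfies $PV\le CV^r$ with $r<1$, so every $c$ is allowed. Hence $\beta=0$, whatever the gain.

Watkins' Q-learning is nonlinear. Consider finite state and action spaces, a unique optimal policy, and a fixed training policy under which the state-action chain is irreducible and aperiodic. Then $f$ is globally Lipschitz and affine near $\theta^*$, and the mean flow contracts in the maximum norm. Again $\beta=0$, and Thms.~\ref{t:main} and \ref{t:fine} below apply to the algorithm itself, as well as to its linearization.

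\subsection{Literature Survey}

An extension of \eqref{e:goal} to linear recursions with multiplicative noise is stated in \cite[Thm.~2.6]{CDBM}, assuming that the squares of the coefficients are $O(V)$. The example in \cite{BCDKM} shows that a further hypothesis is needed. Thm.~\ref{t:sharp} shows that boundedness of the random matrices is not enough.

The closest positive result is also in \cite{BCDKM}. There, convergence of the normalized covariance is proved for nonlinear SA under the Donsker--Varadhan drift condition (DV3), without a rate. This condition is stronger than geometric ergodicity and fails for the M/M/1 queue. It is also used by Lauand and Meyn \cite{LM}, for step-sizes that vanish more slowly. Durmus et al.\ \cite{DMNSW} obtain moment bounds and a first-order expansion for linear SA under a related super-Lyapunov condition, with matrices of size $O((\log V)^\gamma)$, $\gamma<1$. These papers cover step-sizes that we do not treat, and \cite{BCDKM,LM} allow the kernel to depend on $\theta$.

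Other work controls the excursions by changing the algorithm, through resetting \cite{Ger92,Ger06} or projection \cite{HM}, or assumes bounded noise. In the last setting, bounds with an identified leading term are known for linear two-time-scale SA \cite{KMNTW,HKM}. Almost sure and distributional limits for $\varrho_0\le\frac12$ may be found in \cite{Zhang}. For a constant step-size, the stationary bias of linear SA is expanded to all orders in \cite{HCX}.

Several of our tools are standard. They are the noise decomposition of M\'etivier and Priouret \cite{MP}, comparison with the mean flow over blocks \cite{BM}, Chung's moment recursions \cite{Chung}, and eigenfunctions of the flow \cite{KR}. Linear recursions for moments jointly with the state were used for finite chains in \cite{HS}. Our counterexamples combine the early-excursion mechanism of \cite{BCDKM,HM} with a renewal chain of the kind used in \cite{DMNSW}.

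\subsection{Contributions}

\begin{enumerate}
\item The bound \eqref{e:goal} is proved for nonlinear SA under geometric ergodicity and a condition on $\beta$ (Thm.~\ref{t:main}). The condition cannot be weakened, even at equality (Thm.~\ref{t:sharp}). The main new step is the excursion estimate in Prop.~\ref{t:crude}.

\item If $\varrho_0<\frac12$, the mean-square error along a slowest direction excited by the noise is asymptotic to a positive multiple of $n^{-2\varrho_0}$. This settles the question posed after \cite[Thm.~2.7]{CDBM}, under the same condition on $\beta$. If $\varrho_0=\frac12$, the order is $n^{-1}\log n$, with an explicit constant.

\item The bias and covariance are expanded to all orders (Thm.~\ref{t:fine}). For the recursions covered by that theorem, the best exponent in \eqref{e:goal} is $\delta=\min(1,2\varrho_0-1)$, up to logarithms. These recursions include all those of \cite[Thm.~2.4]{CDBM}.
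\end{enumerate}

\section{Mean Square Convergence}

\subsection{Notation and Background}

The chain evolves on a Polish space $\Z$, with natural filtration $\{\clF_n\}$. The function $f$ is measurable and the initial condition $(\theta_0,\Phi_0)$ is fixed. Any norm may be used on $\R^d$, and $\|X\|_p=\E[\|X\|^p]^{1/p}$. The positive constants $C$ and $\delta$ may change from line to line. They may depend on the model and the initial condition, but not on $n$.

For a measurable $V\colon\Z\to[1,\infty)$ put $W=\log V$, $V_n=V(\Phi_n)$ and $W_n=W(\Phi_n)$. The solution of the mean flow started from $\theta$ is denoted $\vartheta_t(\theta)$.

\paragraph{Assumptions:}
\begin{itemize}
\item[\textbf{(A1)}] The chain is $V$-uniformly ergodic: $\pi(V)<\infty$, and there are $B_V<\infty$ and $\rho\in(0,1)$ such that
$|P^ng-\pi(g)|\le B_V\rho^nV$ whenever $|g|\le V$ and $n\ge0$. Moreover, for some $c>0$ and $b<\infty$,
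\begin{equation}
PV\le e^{-c}V+b .
\label{e:drift}
\end{equation}
We write $c=\infty$ if \eqref{e:drift} holds for every finite $c$, with $b$ depending on $c$.

\item[\textbf{(A2)}] There are $\kappa\in[0,\infty)$ and $\eta\in[0,\frac12]$ such that, for each $\eps>0$, some $K<\infty$ satisfies
\[
\|f(\theta,z)-f(\theta',z)\|\le[(\kappa+\eps)W(z)+K]\,\|\theta-\theta'\|,
\qquad \|f(\theta^*,z)\|\le KV(z)^{\eta+\eps}
\]
for all $\theta,\theta',z$.

\item[\textbf{(A3)}] The function $\barf$ vanishes at $\theta^*$ and is $C^2$ near $\theta^*$, and $A$ is Hurwitz. There is $\varrho_\infty>0$ such that, for each $\varrho<\varrho_\infty$, some $K<\infty$ satisfies
$\|\vartheta_t(\theta)-\theta^*\|\le Ke^{-\varrho t}\|\theta-\theta^*\|$ for all $\theta$ and $t\ge0$.

\item[\textbf{(A4)}] The index \eqref{e:beta} satisfies $\beta<\frac12$. If $\barf$ is not affine, then also $\beta<\varrho_\infty$.
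\end{itemize}

The inequality \eqref{e:drift} only names a constant. Indeed, given $V$-uniform ergodicity and $c<\log(1/\rho)$, it holds for $V'=\sum_{j<m}e^{cj}P^jV$ with $m$ large. Since $V\le V'\le CV$, the values of $\kappa$ and $\eta$ are unchanged. If $\barf$ is affine with root $\theta^*$ and $A$ is Hurwitz, then (A3) holds with $\varrho_\infty=\varrho_0$.

By (A1), $P^nV\le b_1V$ for all $n$, where $b_1=\pi(V)+B_V$. H\"older's inequality for the measure $|P^n(z,\cdot)-\pi|$ gives
\begin{equation}
|P^ng-\pi(g)|\le2(B_V\rho^nV)^s\qquad\text{if }|g|\le V^s,\quad 0<s\le1 .
\label{e:Vs}
\end{equation}
By (A2), $\barf$ is globally Lipschitz. From here on we translate coordinates so that $\theta^*=0$ and $\tth_n=\theta_n$.

\subsection{Decomposition of the Parameter Sequence}

Define the solution of Poisson's equation and its one-step prediction,
\[
\haf(\theta,z)=\sum_{j\ge0}\bigl[P^jf(\theta,\cdot)(z)-\barf(\theta)\bigr],
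\qquad \psi=P\haf=\haf-f+\barf .
\]

\begin{lemma}
\label{t:fish}
Under (A1) and (A2), $\haf(\,\cdot\,,z)$ and $\psi(\,\cdot\,,z)$ have Lipschitz constants at most $C(1+W(z))^2$. At $\theta=0$ both are $O(V^{\eta'})$ for each $\eta'>\eta$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $P^jW\le W+\log b_1$. Thus $|g|\le1+W$ implies
$|P^jg-\pi(g)|\le C\min(1+W,\rho^jV)$, and the sum of these bounds over $j$ is at most $C(1+W)^2$. Apply this to the difference quotients of $f$. The last claim follows from \eqref{e:Vs}.
\end{proof}

Introduce two martingale difference sequences and a corrected parameter,
\[
\zeta_{n+1}=\haf(\theta_n,\Phi_{n+1})-\psi(\theta_n,\Phi_n),\qquad
\zeta^*_{n+1}=\haf(0,\Phi_{n+1})-\psi(0,\Phi_n),
\]
\[
y_n=\theta_n+\alpha_{n+1}\psi(\theta_n,\Phi_n).
\]
Substitution of $f=\barf+\haf-\psi$ in \eqref{e:SA} gives
\begin{equation}
\begin{aligned}
y_{n+1}&=y_n+\alpha_{n+1}\bigl[\barf(y_n)+\zeta_{n+1}+e_{n+1}\bigr],\\
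e_{n+1}&=\barf(\theta_n)-\barf(y_n)+(1-\alpha_{n+2})\psi(\theta_{n+1},\Phi_{n+1})-\psi(\theta_n,\Phi_{n+1}).
\end{aligned}
\label{e:y}
\end{equation}
Suppose that $\|f(0,\cdot)\|^2=O(V)$, as is the case if $\eta<\frac12$. Then the asymptotic covariance of $\{\Delta_n\}$ is $\Sigma_\Delta=\E_\pi[\zeta^*_1\zeta_1^{*\tp}]$ \cite[Thm.~17.5.3]{MT}, and (A1) gives
\begin{equation}
\E[\zeta^*_n\zeta_n^{*\tp}]=\Sigma_\Delta+O(\rho^n).
\label{e:SigmaDelta}
\end{equation}

\subsection{Mean Square Error Bounds}

\begin{theorem}
\label{t:main}
Suppose that (A1)--(A4) hold.
\begin{enumerate}
\item If $\varrho_0>\frac12$, then $\Cov(\theta_n)=n^{-1}\Sigma_\theta+O(n^{-1-\delta})$ for some $\delta>0$.

\item If $\varrho_0\le\frac12$, then $\E[\|\tth_n\|^2]=O(n^{-2\varrho_0+\eps})$ for each $\eps>0$.

\item Let $v^\tp A=\lambda v^\tp$, with $\varrho=-\Real(\lambda)\le\frac12$ and $\sigma^2=v^\tp\Sigma_\Delta\bar v>0$. If $\barf$ is not affine, suppose that $\varrho=\varrho_0$. Then
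\begin{align*}
&\lim_{n\to\infty}n^{2\varrho}\,\E[|v^\tp\tth_n|^2]\ \text{ exists and lies in }(0,\infty) &&\text{if }\varrho<\tfrac12,\\
&\E[|v^\tp\tth_n|^2]=\sigma^2n^{-1}\log n+O(n^{-1}) &&\text{if }\varrho=\tfrac12 .
\end{align*}
\end{enumerate}
\end{theorem}

The condition $\sigma^2>0$ is equivalent to the condition $\Sigma_\Delta v\ne0$ of \cite{CDBM}. The proof is in Section~\ref{s:proof}. The following converse is proved in Appendix~\ref{s:sharp}.

\begin{theorem}
\label{t:sharp}
Fix $c\in(0,\infty)$, $\kappa\ge0$, $\eta\in[0,\frac12]$ and $\varrho_\infty>0$. Each of the following can be realized by a scalar recursion satisfying (A1)--(A3) with these parameters, and with $f(0,\cdot)^2=O(V)$.
\begin{enumerate}
\item $f$ is affine in $\theta$, $A$ is any prescribed number in $(-\infty,-\varrho_\infty]$, and $\E[|\tth_n|^p]\to\infty$ whenever $p\beta\ge1$.

\item If $\eta=\frac12$: $f$ is affine in $\theta$ with a bounded slope, $A$ is as in (i), and $\E[\tth_n^2]\to\infty$.

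\item If $\varrho_\infty\le\beta$: $f$ is smooth in $\theta$, $A<-1$, and $n\,\E[\tth_n^2]\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Implications}

The two theorems combine to give the characterization announced in the introduction.

\begin{corollary}
Fix parameters as in Thm.~\ref{t:sharp}, and consider all recursions satisfying (A1)--(A3) with these parameters and $\varrho_0>\frac12$. The bound \eqref{e:goal} holds for all of them if and only if $\beta<\min(\frac12,\varrho_\infty)$. It holds for all the linear ones if and only if $\beta<\frac12$.
\qed
\end{corollary}

Often there is no constant to compute. If the Lipschitz constant is $o(\log V)$ and $f(0,\cdot)$ is bounded by a power of $1+\log V$, then $\beta=0$ for every $V$-uniformly ergodic chain, and (A4) is automatic.

The (DV3) theory also lies in the case $\beta=0$. In the form used in \cite{LM}, it assumes $PV\le Ve^{b-U}$ for a function $U\ge1$ on whose sublevel sets $V$ is bounded. This gives $c=\infty$ and $U\le W+b$. Hence $\beta=0$ as soon as $f(0,\cdot)$ and the Lipschitz constant are $O(U)$. They need not be small relative to $U$.

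Thm.~\ref{t:sharp}~(iii) bears on the choice of gain. With heavy-tailed noise, a gain that makes $\frac12I+A$ Hurwitz need not give the rate $1/n$ for a nonlinear recursion, because the speed of return from far away also matters.

\subsection{Proof of Thm.~\ref{t:main}}
\label{s:proof}

The auxiliary results of this section are proved in Appendices~\ref{s:crude}--\ref{s:local}.

\subsubsection{Moment bounds}

The first bound does not use stability of the mean flow. It is the source of the function $h$.

\begin{proposition}
\label{t:crude}
Under (A1) and (A2), if $p\ge1$ and $p\beta<1$, then $\|\theta_n\|_p\le C\exp(C\log^2n)$ for $n\ge1$.
\end{proposition}

This bound grows, but slowly enough that events such as $\{W_n>n^\gamma\}$ can be discarded. The multiplicative noise can then be treated almost as if it were bounded.

\begin{proposition}
\label{t:moments}
Under (A1)--(A3), let $p\ge2$, $p\beta<1$ and $0<\varrho<\min(\frac12,\varrho_\infty)$. Then
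\[
\|\theta_n\|_p+\|y_n\|_p+\|\zeta_n-\zeta_n^*\|_p=O(n^{-\varrho}),
\qquad \|\theta_n-y_n\|_p+\|e_n\|_p=O(n^{-1}).
\]
\end{proposition}

\subsubsection{Local approximations}

\begin{proposition}
\label{t:taylor}
Under (A1)--(A4), let $F\colon\R^d\to\R$ be $C^2$, with $\nabla F(0)=0$ and $\|\nabla^2F(x)-\nabla^2F(0)\|\le C\min(1,\|x\|)$. Then
\[
\E[F(y_{n+1})]=\E[F(y_n)]+\alpha_{n+1}\E[\nabla F(y_n)^\tp\barf(y_n)]
+\tfrac12\alpha_{n+1}^2\trace(\nabla^2F(0)\Sigma_\Delta)+O(n^{-2-\delta}).
\]
\end{proposition}

\begin{lemma}
\label{t:eigen}
Under (A3), let $v^\tp A=\lambda v^\tp$ with $\Real(\lambda)=-\varrho_0$. There is a compactly supported $C^2$ function $\varphi\colon\R^d\to\mathbb C$ such that $\varphi(0)=0$, $\nabla\varphi(0)=v$, and $\nabla\varphi^\tp\barf=\lambda\varphi$ near the origin.
\end{lemma}

\subsubsection{Proof of the theorem}

Put $Y_n=\E[y_ny_n^\tp]$. By Prop.~\ref{t:moments}, $\Cov(\theta_n)=Y_n+O(n^{-1-\delta})$, so it suffices to prove each claim for $y_n$.

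If $\barf$ is affine, set $q_n=0$. Otherwise set $q_n=\E[\min(\|y_n\|^2,\|y_n\|^3)]$. In that case (A4) provides $p>2$ with $p\beta<1$ and $p\min(\frac12,\varrho_\infty)>1$, so that
\begin{equation}
\E[\|y_n\|^p]=O(n^{-1-\delta}).
\label{e:pth}
\end{equation}
Splitting at $\|y_n\|=n^{-\eps}$ gives $q_n\le n^{-\eps}\E[\|y_n\|^2]+n^{p\eps}\E[\|y_n\|^p]$. With $\eps$ small, we have in both cases
\begin{equation}
q_n\le C\bigl(n^{-\delta}\|Y_n\|+n^{-1-\delta}\bigr).
\label{e:q}
\end{equation}
Apply Prop.~\ref{t:taylor} to $F(x)=x_ix_j$, and use $\|\barf(x)-Ax\|\le C\min(\|x\|,\|x\|^2)$. With $\clL Y=AY+YA^\tp$, the result is
\begin{equation}
Y_{n+1}=[I+\alpha_{n+1}\clL]Y_n+\alpha_{n+1}^2\Sigma_\Delta+O\bigl(n^{-1-\delta}\|Y_n\|+n^{-2-\delta}\bigr).
\label{e:Y}
\end{equation}

The eigenvalues of $\clL$ have real part at most $-2\varrho_0$. For each $a<2\varrho_0$, a Lyapunov equation therefore provides a norm in which $\|I+\alpha\clL\|\le1-a\alpha$ for all small $\alpha>0$. We also use the following form of Chung's lemma, proved by comparison with a multiple of $n^{-a'}$. If $0<a'<a$ and $0\le x_{n+1}\le(1-a\alpha_{n+1})x_n+Cn^{-1-a'}$ for large $n$, then $x_n=O(n^{-a'})$.

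\paragraph{(i)} By \eqref{e:lyap} and \eqref{e:Y}, the difference $E_n=Y_n-n^{-1}\Sigma_\theta$ satisfies
\[
E_{n+1}=[I+\alpha_{n+1}\clL]E_n+O\bigl(n^{-1-\delta}\|E_n\|+n^{-2-\delta}\bigr).
\]
The term $n^{-1-\delta}\|E_n\|$ is absorbed by decreasing $a$ slightly. Reducing $\delta$ so that $1+\delta<a<2\varrho_0$, we obtain $E_n=O(n^{-1-\delta})$.

\paragraph{(ii)} In the same way, \eqref{e:Y} gives $\|Y_{n+1}\|\le(1-a\alpha_{n+1})\|Y_n\|+Cn^{-2}$ for large $n$, for any $a<2\varrho_0\le1$. Hence $Y_n=O(n^{-a'})$ for each $a'<2\varrho_0$.

\paragraph{(iii)} Let $\varphi(x)=v^\tp x$ if $\barf$ is affine, and otherwise take $\varphi$ from Lemma~\ref{t:eigen}. The function $F=|\varphi|^2$ has Hessian $2\Real(\nabla\varphi\nabla\bar\varphi^\tp+\bar\varphi\nabla^2\varphi)$. It therefore satisfies the hypotheses of Prop.~\ref{t:taylor}, and $\frac12\trace(\nabla^2F(0)\Sigma_\Delta)=\sigma^2$.

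The function $\nabla F^\tp\barf+2\varrho F$ is zero in the affine case. Otherwise it is bounded and vanishes near the origin, so it is $O(\|x\|^p)$ and \eqref{e:pth} applies. In both cases $s_n=\E[F(y_n)]\ge0$ satisfies
\[
s_{n+1}=(1-2\varrho\alpha_{n+1})s_n+\alpha_{n+1}^2[\sigma^2+O(n^{-\delta})].
\]
Let $g_n=\prod_{k=2}^n(1-2\varrho/k)$, which is asymptotic to a positive multiple of $n^{-2\varrho}$. The increments of $s_n/g_n$ are $\alpha_{n+1}^2[\sigma^2+O(n^{-\delta})]/g_{n+1}$. If $\varrho<\frac12$ they are summable and eventually positive, so $s_n/g_n$ has a limit in $(0,\infty)$. If $\varrho=\frac12$ then $g_n=1/n$, and summation gives $ns_n=\sigma^2\log n+O(1)$.

Finally, $|s_n-\E[|v^\tp y_n|^2]|\le Cq_n$. This is zero in the affine case, and otherwise it is $O(n^{-2\varrho_0-\delta})$ by \eqref{e:q} and part (ii).
\qed

\subsection{Finer Error Bounds}

\subsubsection{Expansion to all orders}

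For $k\ge0$ define the set of exponents
\[
\Omega_k=\bigl\{\lambda_1+\dots+\lambda_i-j\ :\ i\ge1,\ j\ge0,\ i+2j\ge k\bigr\},
\]
where $i,j$ are integers and $\lambda_1,\dots,\lambda_i$ are eigenvalues of $A$, with repetition allowed. Since $A$ is Hurwitz, each right half-plane contains only finitely many of these exponents.

\begin{theorem}
\label{t:fine}
Suppose that (A1)--(A3) hold, together with one of the following:
\begin{itemize}
\item[\upshape(a)] $f$ is affine in $\theta$, and $\beta<\frac12$.
\item[\upshape(b)] $\beta=0$, and $f(\,\cdot\,,z)$ is $C^\infty$ on a fixed ball about $\theta^*$. Each of its derivatives is $O(V(z)^\eps)$ for every $\eps>0$, uniformly on the ball.
\item[\upshape(c)] The noise is additive, and $\|f(\theta^*,\cdot)\|^2=O(V)$.
\end{itemize}
Then for each integer $N\ge1$ there are matrices $\Sigma_{\theta,j}$, matrix polynomials $Q_\omega$ and $\delta>0$ such that
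\begin{equation}
\Cov(\theta_n)=\sum_{j=1}^Nn^{-j}\Sigma_{\theta,j}
+\sum_{\omega\in\Omega_2,\ \Real(\omega)\ge-N}n^\omega Q_\omega(\log n)+O(n^{-N-\delta}).
\label{e:fine}
\end{equation}
The bias $\E[\tth_n]$ has an expansion of the same form, with $\Omega_1$ in place of $\Omega_2$.
\end{theorem}

Case (c) is the setting of \cite[Thms.~2.4 and 2.11]{CDBM}.

\begin{corollary}
\label{t:delta}
Under the assumptions of Thm.~\ref{t:fine}, there is an integer $\ell\ge0$ such that
\[
\Cov(\theta_n)=
\begin{cases}
n^{-1}\Sigma_\theta+O(n^{-2\varrho_0}\log^\ell n), & \frac12<\varrho_0\le1,\\[2pt]
n^{-1}\Sigma_\theta+n^{-2}\Sigma_{\theta,2}+O(n^{-3}+n^{-1-\varrho_0}\log^\ell n), & \varrho_0>1 .
\end{cases}
\]
\end{corollary}

\begin{proof}
Each $\omega\in\Omega_2$ has $\Real(\omega)\le-\min(2\varrho_0,1+\varrho_0)<-1$. Take $N=3$ in \eqref{e:fine}. The identity $\Sigma_{\theta,1}=\Sigma_\theta$ follows from Thm.~\ref{t:main}~(i) in cases (a) and (b), and from \cite[Thm.~2.4]{CDBM} in case (c).
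\end{proof}

The exponent $\delta=\min(1,2\varrho_0-1)$ in \eqref{e:goal} cannot be increased. For $f(\theta,z)=-a\theta+z$ with i.i.d.\ symmetric signs $\Phi_n$, the second moment obeys $S_{n+1}=(1-a\alpha_{n+1})^2S_n+\alpha_{n+1}^2$. If $\frac12<a<1$, the difference of two distinct solutions has exact order $n^{-2a}$. If $a>1$, substitution gives $\Sigma_{\theta,2}=(a-1)/(4a-2)\ne0$.

\subsubsection{Proof of Thm.~\ref{t:fine}}

Consider sequences in a complex Banach space. A term is \emph{$k$-admissible} if it has the form $n^{-j}x$ with an integer $j\ge k/2$, or $n^\omega(\log n)^\ell x$ with $\omega\in\Omega_k$ and an integer $\ell\ge0$. Let $\clE_k^r$ be the class of sequences equal to a finite sum of $k$-admissible terms plus a remainder that is $O(n^{r+\eps})$ for every $\eps>0$. These classes decrease with $k$ and increase with $r$. The next lemma is proved in Appendix~\ref{s:calculus}.

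\begin{lemma}
\label{t:calculus}
Suppose that $\{u_n\}\in\clE_k^r$.
\begin{enumerate}
\item $\{\alpha_{n+1}u_n\}\in\clE_{k+2}^{r-1}$.
\item If $x_{n+1}=Sx_n+u_n$, where $S$ is a bounded operator with spectral radius less than one, then $\{x_n\}\in\clE_k^r$.
\item In finite dimensions, if $x_{n+1}=x_n+\alpha_{n+1}[Bx_n+u_n]$ and the eigenvalues of $B$ lie in $\Omega_k$, then $\{x_n\}\in\clE_k^r$.
\end{enumerate}
\end{lemma}

\paragraph{A linear recursion for the moments.}
Let $X_n$ be the vector of all monomials in $\theta_n$ of degree at most $D$, grouped in blocks by degree $k=0,\dots,D$. In cases (a) and (c) take $D=2$. In case (b), $D\ge2$ is chosen below.

Evaluate a monomial of degree $k$ at $x+\alpha f(x,z)$. The coefficient of $\alpha^j$ is a sum of products of $k-j$ coordinates of $x$ and $j$ coordinates of $f(x,z)$. Replacing each coefficient by its Taylor polynomial of degree $D$ at $x=0$ gives
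\begin{equation}
X_{n+1}=X_n+\sum_{j=1}^D\alpha_{n+1}^jB_j(\Phi_{n+1})X_n+\xi_{n+1},
\qquad B_j^{kk'}=0\ \text{ for }k'<k-j,
\label{e:X}
\end{equation}
where $B_j^{kk'}$ are the blocks of $B_j$. In cases (a) and (c), $\xi_{n+1}=0$. In case (b),
$\|\xi_{n+1}\|\le CV_{n+1}^{1/4}\|\theta_n\|^{D+1}$. This follows from Taylor's theorem inside the ball, and from (A2) with $\eta=0$ outside it.

Put $\bar B=\pi(B_1)$. Since $\barf(0)=0$, we have $\bar B^{kk'}=0$ for $k'<k$. The block $\bar B^{kk}$ represents the map $g\mapsto\nabla g(x)^\tp Ax$ on homogeneous polynomials of degree $k$. Its eigenvalues are sums of $k$ eigenvalues of $A$, and so lie in $\Omega_k$ when $k\ge1$.

Define the vector of measures $\mu_n(dz)=\E[X_n\ind\{\Phi_n\in dz\}]$. For any such vector write
\[
\langle\mu\rangle=\mu(\Z),\qquad T\mu=\mu P,\qquad \Pi\mu=\langle\mu\rangle\pi,\qquad
(\clB_j\mu)(dz)=B_j(z)\,(\mu P)(dz).
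\]
By the Markov property, with $\clR_n(dz)=\E[\xi_{n+1}\ind\{\Phi_{n+1}\in dz\}]$,
\begin{equation}
\mu_{n+1}=T\mu_n+\sum_{j=1}^D\alpha_{n+1}^j\clB_j\mu_n+\clR_n .
\label{e:mu}
\end{equation}
Write $\mu_n=m_n\pi+\nu_n$, where $m_n=\E[X_n]$. Then \eqref{e:mu} splits into
\begin{align}
\nu_{n+1}&=(T-\Pi)\nu_n+(I-\Pi)\Bigl[\sum_{j\ge1}\alpha_{n+1}^j\clB_j\mu_n+\clR_n\Bigr],
\label{e:nu}\\
m_{n+1}&=m_n+\alpha_{n+1}\Bigl[\bar Bm_n+\langle\clB_1\nu_n\rangle
+\sum_{j\ge2}\alpha_{n+1}^{j-1}\langle\clB_j\mu_n\rangle+(n+1)\langle\clR_n\rangle\Bigr].
\label{e:m}
\end{align}

\paragraph{Choice of spaces.}
Let $\clM_s$ be the Banach space of complex measures with finite norm $|\mu|(V^s)$. By \eqref{e:Vs}, $T-\Pi$ has spectral radius less than one on $\clM_s$ for $0<s\le1$. At \emph{level} $s\in(0,s_0]$, the block $\mu_n^{(k)}$ of degree $k$ is measured in $\clM_{s+(D-k)\eta'}$. The constants $\eta'$ and $s_0$ are chosen as follows.

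In case (a), take $p>2$ with $p\beta<1$, $\eta'\in(\eta,1/p)$, and $s_0=1-2/p$. The block $B_j^{kk'}$ vanishes for $k'>k$. Otherwise it is $O(V^{(k-k')\eta'+\eps})$ for every $\eps>0$.

In case (b), take $\eta'=0$ and $s_0=\frac14$. Every block is $O(V^\eps)$ for every $\eps>0$. Fix $0<\varrho<\min(\frac12,\varrho_\infty)$. Prop.~\ref{t:moments} holds for all $p\ge2$, so the Cauchy--Schwarz inequality gives $\clR_n=O(n^{-(D+1)\varrho})$ at level $s_0$. Choose $D$ so that $(D+1)\varrho\ge N+2$.

In both cases $\clB_j$ is bounded from level $s$ to level $s/2$. Also $\{\mu_n\}$ is bounded at level $s_0$, by H\"older's inequality and Prop.~\ref{t:moments}. In case (a) this uses $k/p+s_0+(2-k)\eta'\le1$.

\paragraph{Induction.}
Consider the statement
\begin{equation}
\{\mu_n^{(k)}\}\in\clE_k^r\quad\text{at level $s$, for every }0\le k\le D.
\label{e:induct}
\end{equation}
It holds for $(r,s)=(0,s_0)$. Assume that it holds for $(r,s)$ with $r\ge-N$. We prove it for $(r-1,s/2)$.

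By the zero pattern in \eqref{e:X}, block $k$ of $\clB_j\mu_n$ is in $\clE_{k-j}^r$ for $j\le k$. It vanishes for $j>k$. By Lemma~\ref{t:calculus}~(i), block $k$ of the forcing term in \eqref{e:nu} is therefore in $\clE_{k+1}^{r-1}$. Part (ii) of the lemma gives $\{\nu_n^{(k)}\}\in\clE_{k+1}^{r-1}$ at level $s/2$.

Next consider block $k\ge1$ of \eqref{e:m}. The term $\langle\clB_1\nu_n\rangle$ involves only $\nu_n^{(k')}$ with $k'\ge k-1$, so it is in $\clE_k^{r-1}$. The term with index $j\ge2$ is in $\clE_{k+j-2}^{r-j+1}\subset\clE_k^{r-1}$. The last term is $O(n^{-N-1})$. Finally, block $k$ of $\bar Bm_n$ is $\bar B^{kk}m_n^{(k)}$ plus a linear function of the blocks of higher degree. Applying Lemma~\ref{t:calculus}~(iii) for $k=D,D-1,\dots,1$ in turn gives $\{m_n^{(k)}\}\in\clE_k^{r-1}$. Since $m_n^{(0)}=1$, this completes the induction step.

After $N+1$ steps, \eqref{e:induct} holds with $r=-N-1$. The blocks $m_n^{(1)}$ and $m_n^{(2)}$ are the bias and the covariance. Discarding the finitely many terms whose exponent has real part below $-N$ proves cases (a) and (b).

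\paragraph{Additive noise.}
In case (c) the diagonal blocks $B_j^{kk}$ are constant and the blocks above them vanish. So $\nu_n^{(2)}$ enters neither \eqref{e:m} nor the equations for $\nu_n^{(0)}$ and $\nu_n^{(1)}$. Retain only $\mu_n^{(0)}\in\clM_1$, $\mu_n^{(1)}\in\clM_{1/2}$ and $m_n^{(2)}$. The operators $\clB_j$ are bounded on this fixed space. Minkowski's inequality in \eqref{e:SA} shows that $\|\theta_n\|_2$ grows at most polynomially, so the same induction can be started from a large positive integer $r$.
\qed

\subsubsection{The second coefficient}

The coefficients are obtained by substituting the expansion of $\mu_n$ in \eqref{e:mu}. We record the result in case (a) with $\varrho_0>1$. Let $\mu^{[j]}=m^{[j]}\pi+\nu^{[j]}$ be the coefficient of $n^{-j}$, so that $\mu^{[0]}=(\pi,0,0)$. Let $G=\sum_{i\ge0}(T-\Pi)^i(I-\Pi)$. Put $1/n=\alpha_{n+1}/(1-\alpha_{n+1})$ and compare the first two powers of $\alpha_{n+1}$:
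\begin{gather*}
\nu^{[1]}=G\clB_1\mu^{[0]},\qquad
m^{[1]}=-(I+\bar B)^{-1}\langle\clB_1\nu^{[1]}+\clB_2\mu^{[0]}\rangle,\\
\nu^{[2]}=G\bigl[(T+\clB_1)\mu^{[1]}+\clB_2\mu^{[0]}\bigr].
\end{gather*}
The total mass at the third power, in the block of degree two, gives the Lyapunov equation
\[
[I+A]\Sigma_{\theta,2}+\Sigma_{\theta,2}[I+A]^\tp+\Sigma_\theta
+\bigl\langle\clB_1(\mu^{[1]}+\nu^{[2]})+\clB_2\mu^{[1]}\bigr\rangle^{(2)}=0 .
\]
In particular, $\Sigma_{\theta,2}$ does not depend on the initial condition.

\section{Conclusions}

Geometric ergodicity is enough for the mean-square theory of \cite{CDBM} to hold for nonlinear SA, provided the index $\beta$ is below the threshold in (A4). The threshold is exact over the class of models with given parameters. A particular model may of course behave better than the worst member of its class.

The constants in the remainder terms have not been made explicit. For nonlinear recursions outside case (b) of Thm.~\ref{t:fine}, we have not identified the best $\delta$. Parameter-dependent kernels and other step-size sequences are also not covered.

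\appendix
\section{Appendices}

\subsection{Proof of Prop.~\ref{t:crude}}
\label{s:crude}

The substitution $t=Mu/c$ shows that, for $M>0$ and finite $c$,
\begin{equation}
\int_0^{M/c}\log\Bigl(1+\frac{\kappa(M-ct)}{t}\Bigr)dt
=\frac Mc\int_0^1\bigl[\log(u+\kappa c(1-u))-\log u\bigr]du=M\,h(\kappa,c).
\label{e:integral}
\end{equation}
The first integrand is nonnegative and nonincreasing in $t$.

Choose $\kappa'>\kappa$, $\eta'>\eta$ and $0<c'<c$ so that
\[
s:=p\,[\eta'+h(\kappa',c')]<1 .
\]
By (A2), $\|\theta_k\|\le(1+K/k)(1+\kappa'W_k/k)\|\theta_{k-1}\|+KV_k^{\eta'}$. Iteration gives
\begin{equation}
\|\theta_n\|\le Cn^{K+1}e^{\Lambda_n},\qquad
\Lambda_n=\eta'\max_{1\le k\le n}W_k+\sum_{k=1}^n\log(1+\kappa'W_k/k).
\label{e:path}
\end{equation}

\paragraph{Excursions.}
By \eqref{e:drift} there is $R_0\ge W_0$ such that $PV\le e^{-c'}V$ on $\{W>R_0\}$. Fix $n\ge2$ and a level $R\ge R_0$, to be chosen below. Set $\tau_0=0$ and, for $i\ge1$,
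\[
\sigma_i=\inf\{k>\tau_{i-1}:W_k>R\},\qquad \tau_i=\inf\{k>\sigma_i:W_k\le R_0\}.
\]
On $\{\sigma_i<\infty\}$ define
\[
M_i=\sup_{\sigma_i\le k<\tau_i}\,[\,W_k+c'(k-\sigma_i+1)\,].
\]
If $\sigma_i\le k<\tau_i$ and $j=k-\sigma_i+1$, then $1\le j\le k$ and $0\le W_k\le M_i-c'j$. By \eqref{e:integral},
\[
\sum_{\sigma_i\le k<\tau_i}\log\Bigl(1+\frac{\kappa'W_k}{k}\Bigr)
\le\sum_{1\le j\le M_i/c'}\log\Bigl(1+\frac{\kappa'(M_i-c'j)}{j}\Bigr)\le M_i\,h(\kappa',c').
\]
Outside the intervals $[\sigma_i,\tau_i)$ we have $W_k\le R$. Consequently,
\begin{equation}
p\Lambda_n\le pR\,[\eta'+\kappa'(1+\log n)]+s\sum_{i:\,\sigma_i\le n}M_i .
\label{e:Lambda}
\end{equation}

\paragraph{Exponential moments.}
On $\{\sigma_i<\infty\}$, the process $N_j=e^{c'j}V_{\sigma_i+j}\ind\{\sigma_i+j<\tau_i\}$, $j\ge0$, is a nonnegative supermartingale, and $e^{M_i}=e^{c'}\sup_jN_j$. By the maximal inequality, the conditional probability of $\{\sup_jN_j\ge xN_0\}$ given $\clF_{\sigma_i}$ is at most $1/x$. Integration gives
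\[
\E[e^{sM_i}\mid\clF_{\sigma_i}]\le\frac{e^{c'}}{1-s}V_{\sigma_i}^s
\le\frac{e^{c'}}{1-s}e^{-(1-s)R}\,V_{\sigma_i}.
\]
On $\{\tau_{i-1}<\infty\}$ we have $V_{\tau_{i-1}}\le e^{R_0}$ and
$V_{\sigma_i}\ind\{\sigma_i\le n\}\le\sum_{j=1}^nV_{\tau_{i-1}+j}$. The strong Markov property and the bound $P^jV\le b_1V$ then yield
\[
\E\bigl[e^{sM_i}\ind\{\sigma_i\le n\}\mid\clF_{\tau_{i-1}}\bigr]
\le\frac{b_1e^{c'+R_0}}{1-s}\;n\,e^{-(1-s)R}.
\]
Choose $R=O(\log n)$ so that the right side is at most $\frac12$. The variable $e^{sM_i}\ind\{\sigma_i\le n\}$ is $\clF_{\tau_i}$-measurable, so successive conditioning gives
\[
\E\Bigl[\exp\Bigl(s\sum_{i:\,\sigma_i\le n}M_i\Bigr)\Bigr]
\le\sum_{j\ge0}\E\Bigl[\prod_{i=1}^je^{sM_i}\ind\{\sigma_i\le n\}\Bigr]\le\sum_{j\ge0}2^{-j}=2 .
\]
Combined with \eqref{e:path} and \eqref{e:Lambda}, this proves the proposition.
\qed

\subsection{Proof of Prop.~\ref{t:moments}}

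\paragraph{Bounds on the noise.}
Put $H_n=1+W_n+W_{n+1}$, and note that $\sup_n\E[e^{H_n/2}]<\infty$. Choose $p'>p$ with $p'\beta<1$, and let $1/q=1/p-1/p'$. For any fixed $\gamma\in(0,1)$,
\begin{equation}
\|H_n^3\theta_n\|_p\le n^\gamma\|\theta_n\|_p+\|H_n^3\ind\{H_n^3>n^\gamma\}\|_q\,\|\theta_n\|_{p'}
\le n^\gamma\|\theta_n\|_p+Cn^{-1}.
\label{e:decouple}
\end{equation}
The second inequality holds because the $L_q$ norm is $O(\exp(-\delta n^{\gamma/3}))$, while $\|\theta_n\|_{p'}\le C\exp(C\log^2n)$ by Prop.~\ref{t:crude}.

Take $\eta'\in(\eta,1/p)$. Lemma~\ref{t:fish}, (A2) and \eqref{e:y} give the pathwise bounds
\begin{align*}
\|\theta_n-y_n\|+\|e_{n+1}\|&\le C\alpha_{n+1}\bigl[H_n^3\|\theta_n\|+H_n^2(V_n^{\eta'}+V_{n+1}^{\eta'})\bigr],\\
\|\zeta_{n+1}-\zeta_{n+1}^*\|&\le CH_n^2\|\theta_n\|,\qquad
\|\zeta_{n+1}^*\|\le C(V_n^{\eta'}+V_{n+1}^{\eta'}).
\end{align*}
The sequence $H_n^2(V_n^{\eta'}+V_{n+1}^{\eta'})$ is bounded in $L_p$, since $p\eta'<1$. Put $u_n=\|y_n\|_p$, which is finite. The first bound and \eqref{e:decouple} imply $\|\theta_n\|_p\le2u_n+Cn^{-1}$ for large $n$. Hence, for large $n$,
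\begin{equation}
\|\theta_n-y_n\|_p+\|e_{n+1}\|_p\le Cn^{-1}(1+n^\gamma u_n),\qquad
\|\zeta_{n+1}-\zeta_{n+1}^*\|_p\le Cn^\gamma(u_n+n^{-1}).
\label{e:noise}
\end{equation}

\paragraph{Comparison with the mean flow.}
Choose $\varrho'\in(\varrho,\varrho_\infty)$, with corresponding constant $K$ in (A3). Fix an integer $J\ge2$ such that $KJ^{-\varrho'}<J^{-\varrho}$. For large $m$ and $m\le k\le Jm$, put
\[
t_k=\sum_{j=m+1}^k\alpha_j,\qquad x_k=\vartheta_{t_k}(y_m),\qquad \bar u=\max_{m\le k\le Jm}u_k .
\]
The constants below do not depend on $m$. Since $\barf$ is Lipschitz,
$\|x_{k+1}-x_k-\alpha_{k+1}\barf(x_k)\|_p\le Cm^{-2}u_m$.
Burkholder's inequality and \eqref{e:noise} with $\gamma=\frac14$ give
\[
\Bigl\|\sum_{j=m+1}^k\alpha_j(\zeta_j+e_j)\Bigr\|_p
\le C\Bigl(\sum_{j=m+1}^k\alpha_j^2\|\zeta_j\|_p^2\Bigr)^{1/2}+\sum_{j=m+1}^k\alpha_j\|e_j\|_p
\le C(m^{-1/2}+m^{-1/4}\bar u).
\]
Since $t_{Jm}\le\log J$, the discrete Gronwall inequality applied to \eqref{e:y} yields
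\[
\max_{m\le k\le Jm}\|y_k-x_k\|_p\le C(m^{-1/2}+m^{-1/4}\bar u).
\]
Now $\|x_k\|_p\le Ke^{-\varrho't_k}u_m$, and $t_{Jm}\to\log J$ as $m\to\infty$. For all large $m$ it follows first that $\bar u\le C(u_m+m^{-1/2})$, and then that
\[
u_{Jm}\le J^{-\varrho}u_m+Cm^{-1/2}.
\]
Because $\varrho<\frac12$, iteration gives $u_n=O(n^{-\varrho})$ along a sequence $n=J^im_0$. The bound on $\bar u$ extends this to all $n$. It holds for every $\varrho<\min(\frac12,\varrho_\infty)$, so the remaining claims follow from \eqref{e:noise} with $\gamma$ small.
\qed

\subsection{Proofs for the local approximations}
\label{s:local}

\begin{proof}[Proof of Prop.~\ref{t:taylor}]
Fix $p>2$ with $p\beta<1$, and put $d_n=y_{n+1}-y_n$. By \eqref{e:y} and Prop.~\ref{t:moments},
$\|d_n-\alpha_{n+1}\zeta_{n+1}^*\|_p=O(n^{-1-\delta})$. Hence $\|d_n\|_p=O(n^{-1})$, and \eqref{e:SigmaDelta} gives
$\E[d_nd_n^\tp]=\alpha_{n+1}^2\Sigma_\Delta+O(n^{-2-\delta})$.

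With $t=\min(1,p-2)$, Taylor's theorem gives
\[
\bigl|F(y_{n+1})-F(y_n)-\nabla F(y_n)^\tp d_n-\tfrac12d_n^\tp\nabla^2F(0)d_n\bigr|
\le C\|d_n\|^2(\|y_n\|+\|d_n\|)^t .
\]
Since $2+t\le p$, the mean of the right side is $O(n^{-2-\delta})$ by H\"older's inequality. For the linear term, use $\|\nabla F(x)\|\le C\|x\|$. We have $\E[\nabla F(y_n)^\tp\zeta_{n+1}]=0$ because $y_n$ is $\clF_n$-measurable, and $\E[\nabla F(y_n)^\tp e_{n+1}]=O(n^{-1-\delta})$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{t:eigen}]
Fix $\varrho\in(\varrho_0/2,\varrho_0)$. All bounds below are uniform over $x$ in a small ball about the origin. By (A3), $\vartheta_t(x)$ stays in a compact set on which $\barf$ is $C^2$, and $\int_0^\infty\|\partial\barf(\vartheta_t(x))-A\|\,dt\le C$. By Gronwall's inequality, the transition matrices of the variational equation satisfy $\|\Psi(t,s)\|\le Ce^{-\varrho(t-s)}$.

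Thus $\partial\vartheta_t=\Psi(t,0)$ is $O(e^{-\varrho t})$. The same bound holds for $\vartheta_t$, since $\vartheta_t(0)=0$, and for
\[
\partial^2\vartheta_t=\int_0^t\Psi(t,s)\,\partial^2\barf(\vartheta_s)[\partial\vartheta_s,\partial\vartheta_s]\,ds .
\]
The function $r(x)=\barf(x)-Ax$ vanishes at the origin together with its derivative. By the chain rule, $r\circ\vartheta_t$ has $C^2$ norm $O(e^{-2\varrho t})$. Since $2\varrho>\varrho_0$,
\[
\varphi(x)=\lim_{t\to\infty}e^{-\lambda t}v^\tp\vartheta_t(x)=v^\tp x+\int_0^\infty e^{-\lambda t}v^\tp r(\vartheta_t(x))\,dt
\]
defines a $C^2$ function on the ball, with $\varphi(0)=0$ and $\nabla\varphi(0)=v$. The first expression gives $\varphi\circ\vartheta_t=e^{\lambda t}\varphi$ near the origin, and hence $\nabla\varphi^\tp\barf=\lambda\varphi$. Multiply $\varphi$ by a smooth cutoff that is supported in the ball and equals one near the origin.
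\end{proof}

\subsection{Proof of Lemma~\ref{t:calculus}}
\label{s:calculus}

Let $w$ be a polynomial and $x_n'=n^\omega w(\log n)$. By Taylor's theorem, $(n+1)(x_{n+1}'-x_n')$ has an expansion to every order with exponents $\omega,\omega-1,\dots$. Its leading term is $n^\omega[\omega w+w'](\log n)$, and no logarithms occur if $w$ is constant. Lowering an exponent by an integer preserves admissibility.

\paragraph{(i)} Expand $\alpha_{n+1}=n^{-1}-n^{-2}+\cdots$, and use $\Omega_k-1\subset\Omega_{k+2}$.

\paragraph{(ii)} For each term $n^\omega q(\log n)$ of $u_n$, subtract $n^\omega(I-S)^{-1}q(\log n)$ from $x_n$. This replaces that term of the forcing by admissible terms with exponents $\omega-1,\omega-2,\dots$, up to a remainder of any prescribed order. After finitely many rounds the forcing is $O(n^{r+\eps})$ for every $\eps>0$. The solution then obeys the same bound, since $\|S^n\|$ decays geometrically.

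\paragraph{(iii)} After putting $B$ in triangular form, it is enough to treat a scalar $B\in\Omega_k$. For each term $n^\omega q(\log n)$ of $u_n$, choose a polynomial $w$ with $w'+(\omega-B)w=q$. If $\omega\ne B$, then $w$ has the same degree as $q$. If $\omega=B$, its degree is one higher, which is allowed because then $\omega\in\Omega_k$. Subtract $n^\omega w(\log n)$ from $x_n$. As in (ii), after finitely many rounds we may assume that $u_n=O(n^{r+\eps})$ for every $\eps>0$.

For large $n$, the homogeneous equation has the nonzero solution $g_n=\Gamma(n+1+B)/\Gamma(n+1)$. By Stirling's series, it has an expansion in $n^B,n^{B-1},\dots$, with leading coefficient one. The increments of $x_n/g_n$ are $O(n^{r-1-\Real(B)+\eps})$. If $\Real(B)>r$ they are summable, and $x_n$ is a multiple of $g_n$ plus $O(n^{r+\eps})$. Otherwise $x_n=O(n^{r+\eps})$.
\qed

\subsection{Unbounded moments: proof of Thm.~\ref{t:sharp}}
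\label{s:sharp}

Let $\Z=\{0,1,\dots\}$ and $V(z)=e^{cz}$. From $z\ge1$ the chain moves to $z-1$. From $0$ it jumps to $m\ge0$ with probability
\[
P(0,m)=c_0\,e^{-cm}(1+m)^{-2},
\]
where $c_0$ is the normalizing constant. The chain is irreducible and aperiodic, $PV(0)<\infty$, and $PV=e^{-c}V$ away from $0$. So (A1) holds, by \cite[Thm.~16.0.1]{MT}.

For $a\ge\varrho_\infty$ and $\iota\in\{0,1\}$, define
\begin{gather*}
f(\theta,z)=\clA(z)\theta+\Delta(z)-\iota\tanh\theta,\\
\clA(z)=\kappa cz+\sqrt z+1,\qquad \Delta(z)=e^{\eta cz},\qquad z\ge1 .
\end{gather*}
The values $\clA(0)$ and $\Delta(0)$ are chosen so that $\pi(\clA)=-a$ and $\pi(\Delta)=0$. Then $\barf(\theta)=-a\theta-\iota\tanh\theta$, so (A2) and (A3) hold with $\theta^*=0$ and $A=-a-\iota$. Take $\theta_0=0$ and $\Phi_0=0$.

On the event $\{\Phi_1=m\}$, with $m\ge2$, we have $\Phi_k=z_k:=m+1-k$ and $\theta_k>0$ for $1\le k\le m$. Since $\tanh\theta\le\theta$ for $\theta\ge0$,
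\[
\theta_m\ge e^{\eta cm}\prod_{k=2}^m\Bigl(1+\frac{\kappa cz_k}{k}\Bigr)
\prod_{k=2}^m\Bigl(1+\frac{\sqrt{z_k}}{k+\kappa cz_k}\Bigr).
\]
Compare the logarithm of the first product with the integral \eqref{e:integral} for $M=c(m+1)$, restricted to $t\ge2$. This shows that it is at least $cm\,h(\kappa,c)-O(\log m)$. In the second product the denominators are at most $(1+\kappa c)m$, so its logarithm is at least a positive multiple of $\sqrt m$. Hence there is $c_1>0$ such that, for large $m$,
\begin{equation}
\theta_m\ge\exp(\beta cm+c_1\sqrt m)\qquad\text{on }\{\Phi_1=m\}.
\label{e:burst}
\end{equation}

\paragraph{(i)} Take $\iota=0$ and $a=-A$. If $p\beta\ge1$, then \eqref{e:burst} gives
$\E[|\theta_m|^p]\ge c_0(1+m)^{-2}e^{pc_1\sqrt m}\to\infty$.

\paragraph{(ii)} Take $\iota=0$, and replace $\clA$ by $\clA(z)=2$ for $z\ge1$, again adjusting $\clA(0)$ so that $\pi(\clA)=A$. On $\{\Phi_1=m\}$,
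\[
\theta_m\ge e^{cm/2}\prod_{k=2}^m(1+2/k)=\tfrac16e^{cm/2}(m+1)(m+2).
\]
Therefore $\E[\theta_m^2]\ge c_0(m+2)^2/36$.

\paragraph{(iii)} Take $\iota=1$ and $a=\varrho_\infty\le\beta$. Condition on $\{\Phi_1=m\}$, so that $\Phi_m=1$. Let $m$ be large enough that $\clA(0)/m\ge-\frac12$. With $L_k=\prod_{j=m+1}^k(1+\clA(\Phi_j)/j)$, we have for $n>m$
\[
\theta_n=L_n\Bigl[\theta_m+\sum_{k=m+1}^n\frac{\Delta(\Phi_k)-\tanh\theta_{k-1}}{kL_k}\Bigr].
\]
Also, uniformly in $k\ge m$,
\[
\log L_k+a\log(k/m)=\sum_{j=m+1}^k\frac{\clA(\Phi_j)+a}{j}
+O\Bigl(\frac1m+\sum_{j>m}\frac{\clA(\Phi_j)^2}{j^2}\Bigr).
\]
The error term has conditional mean $O(1/m)$. By Poisson's equation, $\clA(\Phi_j)+a$ is a martingale difference plus $\chi(\Phi_{j-1})-\chi(\Phi_j)$, for a function $\chi$. Both the martingale differences and $\chi(\Phi_j)$ have conditional second moments bounded uniformly in $m$ and $j$. Doob's inequality, summation by parts, and the bound $\sup_{j>m}|\chi(\Phi_j)|/j\le(\sum_{j>m}\chi(\Phi_j)^2/j^2)^{1/2}$ show that the supremum over $k$ of the absolute value of the first sum has conditional mean $O(m^{-1/2})$.

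So for large $m$, with conditional probability at least $\frac34$, we have $e^{-1}\le(k/m)^aL_k\le e$ for all $k\ge m$. On this event,
\[
\theta_n\ge e^{-1}n^{-a}\theta_m-e^2n^{-a}\sum_{k=m+1}^nk^{a-1}(|\Delta(\Phi_k)|+1).
\]
The subtracted term has conditional mean bounded uniformly in $m$ and $n$. By Markov's inequality, there is a constant $C$ such that $\theta_n\ge e^{-1}n^{-a}\theta_m-C$ with conditional probability at least $\frac12$.

Now choose $m=\lceil c^{-1}\log n-(\log n)^{1/4}\rceil$. By \eqref{e:burst} and $\beta\ge a$,
\[
\log(n^{-a}\theta_m)\ge-ac(\log n)^{1/4}+c_1\sqrt m\to\infty .
\]
For large $n$ it follows that $\theta_n\ge1$ with conditional probability at least $\frac12$, and hence
\[
n\,\E[\theta_n^2]\ge\tfrac12nP(0,m)\ge\tfrac12c_0e^{-c}(1+m)^{-2}\exp\bigl(c(\log n)^{1/4}\bigr)\to\infty .
\]
This completes the proof.
\qed

\end{document}
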